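\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{A local density theorem for union-closed families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The union-closed conjecture asks for an element lying in at least half the sets of any non-trivial family closed under unions. Following work of Balla, Bollob\'as and Eccles, and of Eccles, Karpas proved the conjecture for families which contain at least half the subsets of their ground set. We show that the ground set may be replaced by any set: if a union-closed family contains at least half the subsets of a set $S$ with $|S|\ge 2$, then some element of $S$ lies in at least half the sets of the whole family. Thus every non-trivial union-closed family of density at least $\frac12$ is Frankl-complete. The required density can be lowered to $\frac12-\frac1{300}$, but not to $\frac14$, and for transitive families on sufficiently many points any fixed positive density will do. We also prove local forms of the average size theorems of Reimer and of Balla, Bollob\'as and Eccles.
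\end{abstract}

\section{Introduction}
All sets and families in this paper are finite. We write $\cP(S)$ for the powerset of $S$, and $\cP(n)$ for that of $[n]=\{1,\dots,n\}$. A family $\cA$ is \emph{union-closed} if it contains the union of any two of its members. The \emph{degree} $\deg_\cA(i)$ is the number of members of $\cA$ containing $i$, and $i$ is \emph{abundant} if $\deg_\cA(i)\ge|\cA|/2$. Frankl's \emph{union-closed conjecture} asserts that every union-closed family with a non-empty member has an abundant element; see \cite{BrSc} for a survey.

The conjecture remains open. The entropy method of Gilmer \cite{Gil} finds an element in a constant proportion of the sets, at present a little over $0.3828$ \cite{Jia}, but the proportion $\frac12$ is known only under extra hypotheses. Our purpose is to bring together two of the most studied kinds of hypothesis.

The first is that $\cA$ is large. Results of this kind grew out of the study of the \emph{total size} $||\cA||=\sum_{A\in\cA}|A|$. The first part of the next theorem is due to Reimer \cite{Rei}. The second is due to Balla, Bollob\'as and Eccles \cite{BaBoEc}, following Cz\'edli \cite{Cze} and Cz\'edli, Mar\'oti and Schmidt \cite{CzMa}.

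\begin{theorem}\label{thm_old_average}
Let $\cA\subseteq\cP(n)$ be a non-empty union-closed family. Then
\begin{enumerate}
\item $||\cA||\ge\frac12|\cA|\log_2|\cA|$,
\item if $|\cA|\ge\frac23 2^n$, then $||\cA||\ge n|\cA|/2$.
\end{enumerate}
\end{theorem}

The constant $\frac23$ cannot be reduced in Part 2. Eccles \cite{Ecc} nevertheless proved the conjecture for $|\cA|\ge(\frac23-\frac1{104})2^n$, by a stability argument, and Karpas \cite{Kar} went further using Fourier analysis.

\begin{theorem}\label{thm_Karpas}
For some constant $c>0$, the union-closed conjecture holds for all union-closed families $\cA\subseteq\cP(n)$ with $|\cA|\ge(\frac12-c)2^n$.
\end{theorem}

The second kind of hypothesis is local. If $\cA$ has a member with one or two elements, then one of those elements is abundant \cite{SaRe}; for a member with three elements this can fail \cite{Poo}. A union-closed family $\cB$ is called \emph{Frankl-complete} if every union-closed family containing $\cB$ has an abundant element in $\bigcup\cB$. Poonen \cite{Poo} characterised these families by a system of linear inequalities, and many have since been found; see for example Vaughan \cite{Vau}, Morris \cite{Mor}, and Pulaj and Wood \cite{PuWo}. This work has mostly concerned configurations of small sets, and much of it relies on case analysis or computation.

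Our main result is that density alone makes a family Frankl-complete. To satisfy the conjecture, a family need only be large somewhere.

\begin{theorem}\label{thm_main}
Let $c=1/300$. Suppose that a union-closed family $\cA$ contains at least $(\frac12-c)2^{|S|}$ subsets of a set $S$, at least one of which is non-empty. Then some element of $S$ is abundant in $\cA$.
\end{theorem}

Nothing is assumed about the members of $\cA$ which are not contained in $S$, although these may be almost all of $\cA$. The case $|S|\le2$ contains the classical result on small members (after adding $\emptyset$ to $\cA$), and the case $S=[n]$ is Theorem \ref{thm_Karpas}. The example of a three-element member, together with the empty set, shows that $\frac12-c$ cannot be replaced by $\frac14$. Since $S$ is arbitrary, the theorem also applies to product measures other than the uniform one.

\begin{corollary}\label{cor_product}
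Let $X\subseteq[n]$ contain each $i$ independently with probability $p_i\le\frac12$, and let $\cA\subseteq\cP(n)$ be union-closed. If $X$ is a non-empty member of $\cA$ with probability at least $\frac12-c$, then $\cA$ has an abundant element.
\end{corollary}

The same approach makes both parts of Theorem \ref{thm_old_average} local, with no loss in the constants.

\begin{theorem}\label{thm_average}
Let $\cA$ be a union-closed family which contains $m\ge1$ subsets of a set $S$. Then
\begin{enumerate}
\item $\sum_{A\in\cA}|A\cap S|\ge\frac12|\cA|\log_2 m$,
\item if $m\ge\frac23 2^{|S|}$, then $\sum_{A\in\cA}|A\cap S|\ge|S||\cA|/2$.
\end{enumerate}
\end{theorem}

Finally, symmetry removes the threshold altogether. Call $\cB\subseteq\cP(S)$ \emph{transitive} if it is invariant under a transitive group of permutations of $S$.

\begin{theorem}\label{thm_transitive}
For every $\alpha>0$ there is an integer $n_0$ with the following property. If $|S|\ge n_0$, and a union-closed family $\cA$ contains a transitive family of at least $\alpha2^{|S|}$ subsets of $S$, then some element of $S$ is abundant in $\cA$.
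\end{theorem}

Section \ref{sec_defs} sets up notation and reduces our problems to questions about families which absorb unions with a fixed family $\cB$. In Section \ref{sec_state} we state Theorem \ref{thm_degree}, a bound on the total size of such families. This is proved in Section \ref{sec_pf_thm}, and gives Theorem \ref{thm_main} with $c=0$. Section \ref{sec_average} contains the proofs of Theorems \ref{thm_average} and \ref{thm_transitive}. The extra work needed for $c=1/300$ is done in Section \ref{sec_refine}, and we close with some open problems.

\section{Definitions}\label{sec_defs}
We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$. Definitions made for the ground set $[n]$ will be used for other ground sets without comment. The \emph{density} of $\cF\subseteq\cP(n)$ is $\mu(\cF)=2^{-n}|\cF|$. For $I\subseteq J\subseteq[n]$, the \emph{section}
\[
\cF_{I,J}=\{A\setminus J: A\in\cF,\ A\cap J=I\}
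\]
is regarded as a family on the ground set $[n]\setminus J$, and its density is measured there. We abbreviate $\cF_{\{i\},\{i\}}$ to $\cF_i^+$ and $\cF_{\emptyset,\{i\}}$ to $\cF_i^-$. An \emph{up-set} is a family closed under taking supersets in the ground set, and $\cF^\uparrow$ is the smallest up-set containing $\cF$.

For $\cB,\cC\subseteq\cP(n)$, let
\[
\cC\vee\cB=\{C\cup B: C\in\cC,\ B\in\cB\}.
\]
We call $\cM\subseteq\cP(n)$ \emph{$\cB$-closed} if it is union-closed and $\cM\vee\cB\subseteq\cM$. Such a family need not contain $\cB$, and may be far smaller. Its relevance comes from the following observation, which is the easy half of Poonen's argument \cite{Poo}.

\begin{observation}\label{obs_sections}
Let $\cA\subseteq\cP(n)$ be union-closed, let $S\subseteq[n]$, and let $\cB\subseteq\cA\cap\cP(S)$. If every $\cB$-closed family $\cM\subseteq\cP(S)$ has $||\cM||\ge\lambda|\cM|$, then
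\[
\sum_{i\in S}\deg_\cA(i)=\sum_{A\in\cA}|A\cap S|\ge\lambda|\cA|.
\]
In particular, if $S\ne\emptyset$ and $\lambda=|S|/2$, then some element of $S$ is abundant.
\end{observation}
\begin{proof}
Let $J=[n]\setminus S$. Each section $\cA_{I,J}$ is $\cB$-closed, and we sum over $I\subseteq J$.
\end{proof}

The \emph{bias of $i$ in $\cF$} and the \emph{bias of $\cF$} are
\[
b_i(\cF)=2^{-n}\big(|\cF|-2\deg_\cF(i)\big),\qquad
b(\cF)=\sum_{i=1}^n b_i(\cF)=2^{-n}\big(n|\cF|-2||\cF||\big).
\]
So $b(\cF)>0$ means that the average size of a member is less than $n/2$. We have $\mu(\cF_i^\pm)=\mu(\cF)\mp b_i(\cF)$, and
\begin{equation}\label{eq_split}
b(\cF)=b_i(\cF)+\tfrac12b(\cF_i^+)+\tfrac12b(\cF_i^-).
\end{equation}

A \emph{boundary edge} of $\cM$ in direction $i$ is a pair $\{A,A+i\}$, with $i\notin A$, exactly one of whose sets belongs to $\cM$. Let $2^nu_i$ be the number of these edges with $A\in\cM$, and $2^nv_i$ the number with $A+i\in\cM$, so that
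\begin{equation}\label{eq_edges}
b_i(\cM)=u_i-v_i.
\end{equation}
Let $\partial_i\cM=\{A\notin\cM: A-i\in\cM\}$, which has density $u_i$, and let $\partial\cM=\bigcup_i\partial_i\cM$ be the \emph{upper boundary} of $\cM$. If $\cM$ is union-closed then the families $\partial_i\cM$ are disjoint, since $(A-i)\cup(A-j)=A$ for $i\ne j$. In that case
\begin{equation}\label{eq_boundary}
b(\cM)\le\sum_i u_i=\mu(\partial\cM)\le\mu(\cM^\uparrow)-\mu(\cM).
\end{equation}

Finally, the Fourier coefficients of a function $f:\cP(n)\to\mathbb R$ are
\[
\hat f(T)=2^{-n}\sum_{A\subseteq[n]}(-1)^{|A\cap T|}f(A)\qquad(T\subseteq[n]).
\]
The mean of $f$ is $\hat f(\emptyset)$, and by Parseval's identity its variance is $\sum_{T\ne\emptyset}\hat f(T)^2$. We define
\[
W(f)=\sum_{|T|\ge3}(|T|-2)\hat f(T)^2.
\]
If $f$ is the indicator function of $\cM$, then $\hat f(\{i\})=b_i(\cM)$, and we write $W(\cM)$ for $W(f)$.

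\section{Sizes of $\cB$-closed families}\label{sec_state}
Theorem \ref{thm_main} cannot be proved by applying Theorem \ref{thm_Karpas} to each section in Observation \ref{obs_sections}. The sections may be sparse, and their abundant elements may differ. We need an inequality which can be summed over sections, yet below density $\frac23$ even $\cB$ itself may have positive bias.

The way out is to replace density by minimum degree. Call $\cB\subseteq\cP(n)$ \emph{$\beta$-rich} if $\deg_\cB(i)\ge\beta2^{n-1}$ for every $i\in[n]$; equivalently, $\mu(\cB_i^+)\ge\beta$ for every $i$.

\begin{theorem}\label{thm_degree}
Let $\cB\subseteq\cP(n)$ be $\frac12$-rich. Then every $\cB$-closed family $\cM\subseteq\cP(n)$ satisfies
\[
||\cM||\ge n|\cM|/2.
\]
\end{theorem}

By Observation \ref{obs_sections}, this has the following consequence for a union-closed family $\cA$. If each element of $S$ lies in at least $2^{|S|-2}$ members of $\cA\cap\cP(S)$, then the average degree of the elements of $S$ is at least $|\cA|/2$.

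Equality can hold in Theorem \ref{thm_degree} in several ways. Writing $12$ for $\{1,2\}$ and so on, if $n=2$ and $\cB=\{12\}$ then we may take $\cM$ to be $\{\emptyset,12\}$, $\{\emptyset,1,12\}$ or $\cP(2)$.

\section{Proofs of main theorems}\label{sec_pf_thm}
We begin with an outline of the proof of Theorem \ref{thm_degree}. Suppose that a $\cB$-closed family $\cM$ has positive bias. An identity used by Karpas, Lemma \ref{lem_identity}, then gives a lower bound on $\sum_i b_i(\cM)^2$, and our task is to show that the individual biases are too small to meet it. Positive biases are controlled by Corollary \ref{cor_fills}, which says that $\cM$ is at least as dense in $\cM^\uparrow$ as $\cB$ is in the whole cube, and similarly in every section. Negative biases are controlled by induction and by a bound on the upper boundary, Lemma \ref{lem_half}. These estimates leave a gap, which we close in Lemma \ref{lem_integer} using the fact that indicator functions take integer values.

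\subsection{Unions and upper boundaries}
Harris's Lemma \cite{Har} states that $\mu(\cU\cap\cU')\ge\mu(\cU)\mu(\cU')$ for any up-sets $\cU,\cU'\subseteq\cP(n)$; it was also an ingredient of the stability argument in \cite{Ecc}. We combine it with a standard compression of the kind used by Daykin, Kleitman and West \cite{DaKlWe}.

\begin{lemma}\label{lem_unions}
For any families $\cB,\cC\subseteq\cP(n)$, we have $\mu(\cC\vee\cB)\ge\mu(\cB)\mu(\cC^\uparrow)$.
\end{lemma}
\begin{proof}
Fix $i$, and let $\cB'$ be the up-compression of $\cB$ in direction $i$. This is the family with $(\cB')_i^-=\cB_i^-\cap\cB_i^+$ and $(\cB')_i^+=\cB_i^-\cup\cB_i^+$. Setting $\cF=\cC\vee\cB$, we have
\begin{align*}
(\cC\vee\cB')_i^-&=\cC_i^-\vee(\cB_i^-\cap\cB_i^+)\subseteq\cF_i^-\cap\cF_i^+,\\
(\cC\vee\cB')_i^+&\subseteq(\cC_i^-\cup\cC_i^+)\vee(\cB_i^-\cup\cB_i^+)=\cF_i^-\cup\cF_i^+.
\end{align*}
Hence $|\cC\vee\cB'|\le|\cC\vee\cB|$, while $|\cB'|=|\cB|$.

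A compression which changes a family increases its total size. So finitely many compressions lead to an up-set $\cU$ with $|\cU|=|\cB|$ and $|\cC\vee\cU|\le|\cC\vee\cB|$. As $\cU$ is an up-set, $\cC\vee\cU=\cC^\uparrow\cap\cU$, and Harris's Lemma completes the proof.
\end{proof}

\begin{corollary}\label{cor_fills}
Let $\cM\subseteq\cP(n)$ be $\cB$-closed, and let $I\subseteq J\subseteq[n]$. Then
\[
\mu(\cM_{I,J})\ge\mu(\cB_{I,J})\,\mu\big((\cM^\uparrow)_{I,J}\big).
\]
In particular, $\mu(\cM)\ge\mu(\cB)\mu(\cM^\uparrow)$, and $\mu(\cM_i^+)\ge\mu(\cB_i^+)\mu(\cM^\uparrow)$ for each $i$.
\end{corollary}
\begin{proof}
Let $\cC=\bigcup_{I'\subseteq I}\cM_{I',J}$. Then $\cC\vee\cB_{I,J}\subseteq\cM_{I,J}$ and $\cC^\uparrow=(\cM^\uparrow)_{I,J}$, so Lemma \ref{lem_unions} applies. For the last assertion, note that $\mu(\cU_i^+)\ge\mu(\cU)$ for any up-set $\cU$.
\end{proof}

The next lemma is due to Karpas \cite{Kar}, who deduced it from a theorem of Kotlov \cite{Kot}. We include a proof, in which Huang's signed adjacency matrix \cite{Hua} takes the place of Kotlov's theorem.

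\begin{lemma}\label{lem_half}
If $\cM\subseteq\cP(n)$ is union-closed, then $\mu(\partial\cM)\le\frac12$.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. For $i\ne j$, no edge of the cube joins $\partial_i\cM$ to $\partial_j\cM$. Indeed, suppose that $A\in\partial_i\cM$ and $A+k\in\partial_j\cM$, where $k\notin A$. Then $j\ne k$, since $A\notin\cM$. So $A+k$ is the union of the members $A-i$ and $A+k-j$ of $\cM$, a contradiction. Also, $\partial_i\cM$ spans no edge in direction $i$, since all its sets contain $i$.

Define symmetric operators $\gamma_i$ on the real space with orthonormal basis $(e_A)_{A\subseteq[n]}$ by $\gamma_ie_A=(-1)^{|A\cap[i-1]|}e_{A\triangle\{i\}}$. They anticommute, and each squares to the identity. So $H=\sum_i\gamma_i$ satisfies $H^2=n\,\mathrm{Id}$ and $(H-\gamma_i)^2=(n-1)\,\mathrm{Id}$. As $H$ has trace zero, its eigenvalue $\sqrt n$ has multiplicity $2^{n-1}$.

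If $|\partial\cM|>2^{n-1}$, some unit eigenvector $w$ for this eigenvalue is therefore supported on $\partial\cM$. Write $w=\sum_iw_i$, with $w_i$ supported on $\partial_i\cM$. By the first paragraph,
\[
\sqrt n=\langle w,Hw\rangle=\sum_i\langle w_i,(H-\gamma_i)w_i\rangle\le\sqrt{n-1},
\]
which is impossible.
\end{proof}

\subsection{Fourier estimates}
The following identity underlies the proof of Theorem \ref{thm_Karpas} in \cite{Kar}.

\begin{lemma}\label{lem_identity}
Let $\cM\subseteq\cP(n)$ be union-closed, with $a=\mu(\cM)$ and $u=\mu(\partial\cM)$. Then
\[
2a(1-a)-u=\sum_ib_i(\cM)^2-W(\cM)-\tfrac12b(\cM).
\]
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of $\cM$. The function $D_i(A)=f(A)-f(A+i)$ on $\cP([n]-i)$ has coefficients $\hat D_i(T)=2\hat f(T+i)$, and the mean of $D_i^2$ is $2(u_i+v_i)$. By Parseval's identity and \eqref{eq_edges},
\[
\sum_{T\ni i}\hat f(T)^2=\tfrac12(u_i+v_i)=u_i-\tfrac12b_i(\cM).
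\]
Summing over $i$ gives
\begin{equation}\label{eq_influence}
\sum_T|T|\hat f(T)^2=u-\tfrac12b(\cM).
\end{equation}
Since $f$ has variance $a(1-a)$, the left-hand side is $2a(1-a)-\sum_ib_i(\cM)^2+W(\cM)$.
\end{proof}

Let $\phi$ be the function of period $1$ with $\phi(z)=z(1-z)$ for $0\le z\le1$. Then $\phi(z)+z^2$ is the piecewise linear function which interpolates $z^2$ at the integers, and in particular it is convex. By Jensen's inequality, an integer-valued function with mean $z$ has variance at least $\phi(z)$. Note also that $\phi(z)\ge|z|-z^2$ for every real $z$.

\begin{lemma}\label{lem_integer}
Let $f:\cP(n)\to\mathbb Z$ and $i\in[n]$. Then
\begin{equation}\label{eq_integer}
16\sum_{T\ni i,\ |T|\ge3}\hat f(T)^2\ge\phi\big(4\hat f(\{i\})\big).
\end{equation}
Consequently every family $\cM\subseteq\cP(n)$ satisfies
\[
W(\cM)\ge\frac1{12}\sum_i|b_i(\cM)|-\frac13\sum_ib_i(\cM)^2.
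\]
\end{lemma}
\begin{proof}
Define $D_i$ from $f$ as above, and let $g(A)=D_i(A)+D_i(A^c)$, where the complement is taken in $[n]-i$. Then $\hat g(T)=4\hat f(T+i)$ if $|T|$ is even, and $\hat g(T)=0$ if $|T|$ is odd. So $g$ is an integer-valued function with mean $4\hat f(\{i\})$, whose variance is at most the left-hand side of \eqref{eq_integer}. This proves \eqref{eq_integer}.

For the second assertion, let $f$ be the indicator function of $\cM$. Since $|T|-2\ge|T|/3$ when $|T|\ge3$,
\[
W(\cM)\ge\frac13\sum_i\ \sum_{T\ni i,\ |T|\ge3}\hat f(T)^2
\ge\frac1{48}\sum_i\big(4|b_i(\cM)|-16b_i(\cM)^2\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_degree}}\label{sec_critical}
We work with a general $\beta\in(0,\frac12]$, for use in Section \ref{sec_refine}. Call $\cM\subseteq\cP(n)$ \emph{$\beta$-critical} if it has positive bias and is $\cB$-closed for some $\beta$-rich $\cB\subseteq\cP(n)$, and no such family exists on a smaller ground set. Positive bias forces $n\ge1$. Theorem \ref{thm_degree} says that there is no $\frac12$-critical family.

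For a $\beta$-critical family $\cM$, write $b_i=b_i(\cM)$ and set
\[
a=\mu(\cM),\qquad u=\mu(\partial\cM),\qquad x=1-a-u,\qquad y=a-u.
\]
Then $x\ge0$, and $x+y=1-2u\ge0$ by Lemma \ref{lem_half}. Expanding, we find that
\begin{equation}\label{eq_xy}
2a(1-a)-u=u(x+y)+2xy.
\end{equation}
We record the positive and negative biases through
\[
p=\sum_{b_i>0}b_i,\qquad q=\sum_{b_i<0}|b_i|,\qquad s=\max_ib_i,\qquad t=\max\{0,-b_1,\dots,-b_n\}.
\]
Since $p-q=b(\cM)>0$, we have $s>0$. By \eqref{eq_edges} and \eqref{eq_boundary}, $0\le q<p\le u$.

\begin{lemma}\label{lem_critical}
Let $\cM$ be $\beta$-critical. Then
\begin{enumerate}
\item\label{it_s} $s\le\frac12y+(\frac12-\beta)(a+u)$,
\item\label{it_lower} $b(\cM_i^-)>-2b_i$ for every $i$,
\item\label{it_t} $2t\le\min\{3x+y,\frac12\}$,
\item\label{it_main} $u(x+y)+2xy<p\big(\frac43(s+t)-\frac16\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cB$ be a $\beta$-rich family for which $\cM$ is $\cB$-closed. By Corollary \ref{cor_fills} and \eqref{eq_boundary},
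\[
a-b_i=\mu(\cM_i^+)\ge\beta\mu(\cM^\uparrow)\ge\beta(a+u),
\]
which gives Part \ref{it_s}.

The family $\cM_i^+$ is $\cB'$-closed, where $\cB'=\cB_i^+\cup\cB_i^-$. Every $j\ne i$ has $\deg_{\cB'}(j)\ge\frac12\deg_\cB(j)$, so $\cB'$ is $\beta$-rich on the ground set $[n]-i$. By the minimality of $n$ we have $b(\cM_i^+)\le0$, and Part \ref{it_lower} follows from \eqref{eq_split}.

The family $\cM_i^-$ is union-closed, so $b(\cM_i^-)\le\frac12$ by \eqref{eq_boundary} and Lemma \ref{lem_half}. With Part \ref{it_lower}, this shows that $2t\le\frac12$. Next, $(\partial\cM)_i^-=\partial(\cM_i^-)$ has density at most $\frac12$, while $(\partial\cM)_i^+$ is disjoint from $\cM_i^+$. Hence
\[
2u\le\tfrac12+1-(a-b_i),
\]
which rearranges to $-2b_i\le3-2a-4u=3x+y$. As $3x+y\ge0$, Part \ref{it_t} follows.

Finally, $\sum_ib_i^2\le ps+qt$. So by \eqref{eq_xy} and Lemmas \ref{lem_identity} and \ref{lem_integer},
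\begin{align*}
u(x+y)+2xy&\le\tfrac43(ps+qt)-\tfrac1{12}(p+q)-\tfrac12(p-q)\\
&=p\big(\tfrac43s-\tfrac7{12}\big)+q\big(\tfrac43t+\tfrac5{12}\big).
\end{align*}
Since $q<p$, this gives Part \ref{it_main}.
\end{proof}

Now suppose that $\cM$ is $\frac12$-critical. Part \ref{it_s} of the lemma gives $0<s\le y/2$, and adding the two bounds in Part \ref{it_t} gives $4t\le3x+y+\frac12$. Therefore
\[
\tfrac43(s+t)-\tfrac16\le\tfrac23y+\tfrac13\big(3x+y+\tfrac12\big)-\tfrac16=x+y.
\]
By Part \ref{it_main},
\[
u(x+y)+2xy<p(x+y)\le u(x+y).
\]
But $x\ge0$ and $y>0$. This contradiction proves Theorem \ref{thm_degree}.\hfill\qed

\subsection{Proof of Theorem \ref{thm_main}}
We pass from density to minimum degree by deleting elements of low degree from $S$. This step is available because the statement is local: shrinking $S$ does not change $\cA$.

\begin{lemma}\label{lem_shrink}
Let $\frac14<\beta\le\frac12$, and suppose that there is no $\beta$-critical family. If a union-closed family $\cA$ contains at least $\beta2^{|S|}$ subsets of $S$, including a non-empty one, then some element of $S$ is abundant in $\cA$.
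\end{lemma}
\begin{proof}
By Observation \ref{obs_sections}, it is enough to find a non-empty set $S'\subseteq S$ such that $\cA\cap\cP(S')$ is $\beta$-rich on the ground set $S'$. We use induction on $|S|$. If $|S|\le2$, let $S'$ be a non-empty member of $\cA$ contained in $S$. Each of its elements has degree at least $1\ge\beta2^{|S'|-1}$ in $\cA\cap\cP(S')$.

Let $|S|\ge3$. If $\cA\cap\cP(S)$ is $\beta$-rich, take $S'=S$. Otherwise some $i\in S$ has degree less than $\beta2^{|S|-1}$ in this family, and so $\cA$ contains more than $\beta2^{|S|-1}$ subsets of $S-i$. As $\beta2^{|S|-1}>1$, one of them is non-empty, and we apply the induction hypothesis to $S-i$.
\end{proof}

Theorem \ref{thm_degree} and Lemma \ref{lem_shrink} prove Theorem \ref{thm_main} with $c=0$. The stated value of $c$ follows in the same way from Theorem \ref{thm_degree_2} below.

For Corollary \ref{cor_product}, choose $S$ by including each $i$ independently with probability $2p_i$. A uniformly random subset of $S$ then has the distribution of $X$. So for some $S$ at least $(\frac12-c)2^{|S|}$ subsets of $S$ are non-empty members of $\cA$, and Theorem \ref{thm_main} applies.\hfill\qed

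\section{Local averages and transitive families}\label{sec_average}
In this section we give two more applications of Corollary \ref{cor_fills}. The first uses the structure found by Reimer \cite{Rei}. For every union-closed $\cM\subseteq\cP(n)$ there is a bijection $M\mapsto M^*$ from $\cM$ onto an up-set, with $M\subseteq M^*$, such that the cubes $[M,M^*]=\{A:M\subseteq A\subseteq M^*\}$ are pairwise disjoint. Moreover, the members of an up-set of $m$ sets in $\cP(n)$ have average size at least $n-\frac12\log_2m$.

\begin{lemma}\label{lem_Reimer}
Let $\cB,\cM\subseteq\cP(n)$ be non-empty, and let $\cM$ be $\cB$-closed. Then
\[
||\cM||/|\cM|\ge\log_2|\cB|-\tfrac12\log_2|\cM|.
\]
In particular, if $b(\cM)>0$ then $\mu(\cM)>\mu(\cB)^2$.
\end{lemma}
\begin{proof}
The cubes $[M,M^*]$ all lie in $\cM^\uparrow$, so by Corollary \ref{cor_fills}
\[
\sum_{M\in\cM}2^{|M^*|-|M|}\le|\cM^\uparrow|\le|\cM|/\mu(\cB).
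\]
By convexity, the average of $|M^*|-|M|$ is at most $n-\log_2|\cB|$. The average of $|M^*|$ is at least $n-\frac12\log_2|\cM|$, and subtracting gives the bound. The bound is at least $n/2$ when $\mu(\cM)\le\mu(\cB)^2$.
\end{proof}

We also need an isoperimetric fact. Let $\cI(m)$ consist of the first $m$ sets in the colex order. Harper's theorem \cite{Harp} says that a family of $m$ sets in $\cP(n)$ has at least $nm-2||\cI(m)||$ boundary edges. By \cite{CzMa}, $||\cI(m)||\le m(n-1)/2$ whenever $m\le2^{n+1}/3$. So a family of $m\le\frac232^n$ sets has at least $m$ boundary edges.

\begin{proof}[Proof of Theorem \ref{thm_average}]
Let $\cB=\cA\cap\cP(S)$. By Observation \ref{obs_sections}, we need only bound the average size of a member of a non-empty $\cB$-closed family $\cM\subseteq\cP(S)$. Taking the mean of the bounds in Lemma \ref{lem_Reimer} and Part 1 of Theorem \ref{thm_old_average}, we get $||\cM||/|\cM|\ge\frac12\log_2|\cB|$. This proves Part 1.

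For Part 2, suppose $\mu(\cB)\ge\frac23$; we must show that $b(\cM)\le0$. Let $a=\mu(\cM)$. If $a\ge\frac23$, we use Part 2 of Theorem \ref{thm_old_average}. Otherwise the isoperimetric bound gives $\sum_i(u_i+v_i)\ge a$. By Corollary \ref{cor_fills} we have $\mu(\cM^\uparrow)\le3a/2$, so $\sum_iu_i\le a/2$ by \eqref{eq_boundary}. Hence
\[
b(\cM)=2\sum_iu_i-\sum_i(u_i+v_i)\le0.\qedhere
\]
\end{proof}

For transitive families we use a special case of Friedgut's junta theorem \cite{Fri}. For each $\eta>0$ there is an integer $k$ such that, whenever $\cM\subseteq\cP(n)$ has at most $2^n$ boundary edges, some $J\subseteq[n]$ with $|J|\le k$ satisfies
\begin{equation}\label{eq_junta}
2^{-|J|}\sum_{I\subseteq J}\min\{\mu(\cM_{I,J}),\,1-\mu(\cM_{I,J})\}\le\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_transitive}]
Let $\eta=\alpha^3/6$, take $k$ as above, and choose $n_0$ with $2^k\sqrt{k/n_0}\le\alpha/2$. We identify $S$ with $[n]$, where $n\ge n_0$. Let $\cB\subseteq\cA\cap\cP(n)$ be transitive with $\mu(\cB)\ge\alpha$, and let $g$ be its indicator function.

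If $1\le|T|\le k$, the images of $T$ under the group cover $[n]$, so there are at least $n/k$ of them. They have the same Fourier coefficient, and so $|\hat g(T)|\le\sqrt{k/n}$ by Parseval's identity. Hence, whenever $I\subseteq J$ and $|J|\le k$,
\[
\mu(\cB_{I,J})=\sum_{T\subseteq J}(-1)^{|I\cap T|}\hat g(T)\ge\alpha/2.
\]

Suppose that some $\cB$-closed $\cM\subseteq\cP(n)$ has $b(\cM)>0$, and let $a=\mu(\cM)$ and $u=\mu(\partial\cM)$. By Lemma \ref{lem_Reimer} and Theorem \ref{thm_old_average}, $\alpha^2<a<\frac23$. So \eqref{eq_influence} gives
\[
u>a(1-a)>\alpha^2/3.
\]
On the other hand, $\sum_i(u_i+v_i)=2u-b(\cM)<1$ by Lemma \ref{lem_half}, so there is a set $J$ as in \eqref{eq_junta}. Write $a_I=\mu(\cM_{I,J})$ and $e_I=\mu((\cM^\uparrow)_{I,J})$. Corollary \ref{cor_fills} gives $e_I\le2a_I/\alpha$, and of course $e_I\le1$. Therefore
\[
e_I-a_I\le\frac2\alpha\min\{a_I,1-a_I\}.
\]
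Averaging over $I$ and using \eqref{eq_boundary}, we get $u\le2\eta/\alpha=\alpha^2/3$, a contradiction. Observation \ref{obs_sections} completes the proof.
\end{proof}

\section{Improving the constant}\label{sec_refine}
We now show that the argument of Section \ref{sec_critical} has a little room to spare. By Lemma \ref{lem_shrink}, the following result completes the proof of Theorem \ref{thm_main}.

\begin{theorem}\label{thm_degree_2}
Theorem \ref{thm_degree} holds for all $(\frac12-\frac1{300})$-rich families $\cB$.
\end{theorem}

We need to know that $W(\cM)$ cannot be too small when $\mu(\cM)$ is close to, but different from, $\frac12$. At the corresponding point, Karpas \cite{Kar} appeals to a theorem of Kindler and Safra. For our purposes an explicit substitute follows from Lemma \ref{lem_integer}.

\begin{lemma}\label{lem_mean}
Every function $f:\cP(n)\to\mathbb Z$ satisfies $16W(f)\ge\phi\big(4\hat f(\emptyset)\big)$.
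\end{lemma}
\begin{proof}
For all real $z$ and $w$ we have
\begin{equation}\label{eq_two_point}
\phi(z)\le\tfrac12\phi(z+w)+\tfrac12\phi(z-w)+\phi(w).
\end{equation}
Indeed, by periodicity we may assume that $|w|\le\frac12$. The convexity of $\phi(z)+z^2$ gives \eqref{eq_two_point} with $w^2$ in place of $\phi(w)$, and $w^2\le\phi(w)$.

We now use induction on $n$; for $n=0$ both sides vanish. For $n\ge1$, define $f^-(A)=f(A)$ and $f^+(A)=f(A+n)$ on $\cP(n-1)$. The coefficient of $f^\pm$ at $T$ is $\hat f(T)\mp\hat f(T+n)$, and so
\[
W(f)=\tfrac12W(f^+)+\tfrac12W(f^-)+\sum_{T\ni n,\ |T|\ge3}\hat f(T)^2.
\]
Apply the induction hypothesis to the first two terms and \eqref{eq_integer} to the third. The result follows from \eqref{eq_two_point} with $z=4\hat f(\emptyset)$ and $w=4\hat f(\{n\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_degree_2}]
Let $c=1/300$, suppose that $\cM$ is $(\frac12-c)$-critical, and use the notation of Section \ref{sec_critical}. Part \ref{it_s} of Lemma \ref{lem_critical} gives $0<s\le y/2+c(a+u)$. Since $a+u\le1$,
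\begin{equation}\label{eq_y}
s\le y/2+c\qquad\text{and}\qquad y>-2c(a+u)\ge-2c.
\end{equation}

First suppose that $x+y<8c$. Then $0\le x<10c$ and $-2c<y<8c$. By \eqref{eq_y} and Part \ref{it_t} of Lemma \ref{lem_critical},
\[
s+t\le(x+y)+x/2+c<14c<\tfrac1{14}.
\]
We return to Lemma \ref{lem_identity}, this time applying Lemma \ref{lem_integer} to only half of $W(\cM)$:
\begin{align*}
2a(1-a)-u+\tfrac12W(\cM)&\le\tfrac76(ps+qt)-\tfrac1{24}(p+q)-\tfrac12(p-q)\\
&<p\big(\tfrac76(s+t)-\tfrac1{12}\big)<0.
\end{align*}
Let $\delta=|a-\frac12|$, so that $\delta=|x-y|/2<6c=1/50$. As $u\le\frac12$, the last inequality gives $W(\cM)<4\delta^2$. But by Lemma \ref{lem_mean}, $W(\cM)\ge\frac14\delta(1-4\delta)\ge4\delta^2$, a contradiction.

Now suppose that $x+y\ge8c$, and let $y_+=\max\{y,0\}$. If $y\ge0$ then $2xy\ge4uxy$, since $u\le\frac12$. If $y<0$ then $a<u$, so $y>-4cu$ by \eqref{eq_y}. In either case
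\[
u(x+y)+2xy\ge uR,\qquad\text{where }R=x+y+4xy_+-8cx.
\]
As $R\ge0$ and $0<p\le u$, Part \ref{it_main} of Lemma \ref{lem_critical} gives $R<\frac43(s+t)-\frac16$. Setting $z=3x+y$ and using \eqref{eq_y}, we obtain
\[
z+\tfrac12+12xy_+-4c-24cx<4t.
\]
Since $4t\le1$ and $y>-2c$, this implies $(3-24c)x<\frac12+6c$, and so $x<\frac15$. Hence $4c+24cx<0.03$. With Part \ref{it_t} of Lemma \ref{lem_critical}, we now have
\[
z+0.47+12xy_+<4t\le\min\{2z,1\}\le z+\tfrac12.
\]
It follows that
\begin{equation}\label{eq_near}
z>0.47,\qquad t>0.235,\qquad 12xy_+<0.03.
\end{equation}

Choose $i$ with $b_i=-t$. The family $\cM_i^-$ has density $a-t$, and bias greater than $2t>0.47$ by Part \ref{it_lower} of Lemma \ref{lem_critical}. By Part 1 of Theorem \ref{thm_old_average}, a union-closed family of density $\rho$ has bias at most $\rho\log_2(1/\rho)$. For $\rho\le\frac15$ this is at most $\frac15\log_25<0.47$. So $a>t+\frac15>0.435$. Also $a<\frac23$, by Part 2 of Theorem \ref{thm_old_average}. Therefore
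\[
y=\tfrac14(6a-3+z)>0.02\qquad\text{and}\qquad3x=\tfrac34(1+z-2a)>0.1.
\]
The numbers $3x$ and $y$ both exceed $0.02$, and their sum exceeds $0.47$, so their product exceeds $0.02\cdot0.45$. Thus $12xy>0.036$, contradicting \eqref{eq_near}.
\end{proof}

\section{Further Work}
We have not found the exact density at which union-closed families become Frankl-complete; Theorem \ref{thm_main} places it between $\frac14$ and $\frac12-\frac1{300}$.

For Theorem \ref{thm_degree} there is a natural candidate for the best constant. The extremal families of \cite{BaBoEc} with slightly fewer than $\frac232^n$ sets have positive bias, and are $\beta$-rich for $\beta$ slightly below $\frac13$. Every union-closed family $\cM$ is $\cM$-closed, so the constant in the following conjecture could not be reduced.

\begin{conjecture}\label{con_third}
If $\cB\subseteq\cP(n)$ is $\frac13$-rich, then every $\cB$-closed family $\cM\subseteq\cP(n)$ satisfies $||\cM||\ge n|\cM|/2$.
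\end{conjecture}

By Lemma \ref{lem_shrink}, this would give Theorem \ref{thm_main} with $\frac13$ in place of $\frac12-c$.

Another approach to large families is through their complements. Let $\cF\subseteq\cP(n)$ be the complement of a union-closed family, and say that $F\in\cF$ is \emph{rooted at} $i\in F$ if $[\{i\},F]\subseteq\cF$. Eccles \cite[Conjecture 1]{Ecc} conjectured that $||\cF||-||\cI(|\cF|)||$ is at most the largest number of sets rooted at a single element. This is false. The family
\[
\cF=\{1,\,12,\,13,\,123,\,2,\,24,\,124\}
\]
has a union-closed complement in $\cP(4)$, and $||\cF||-||\cI(7)||=14-9=5$, while at most four of its sets are rooted at any one element. The weaker conjecture of \cite{BaBoEc}, with the maximum degree of $\cF$ as the upper bound, holds with equality for this family. We do not know whether it is true in general.

\end{document}
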